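\documentclass{amsart}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[The 2-log-convexity of the Ap\'ery numbers]
{A short proof of the 2-log-convexity\\ of the Ap\'ery numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A positive sequence with strictly increasing ratios $r_n$ is strictly
2-log-convex as soon as $r_n$ and $1/r_n$ are both convex in the variable
$1/n$. This observation leads to a single induction, which can be checked
by hand, for the theorem of Chen and Xia that the two sequences of Ap\'ery
numbers and the Cohen--Rhin numbers are strictly 2-log-convex. We also
recover their result on the Motzkin, Fine, Franel and large Schr\"oder
numbers.
\end{abstract}

\maketitle

\section{Introduction}

The rational approximations by which Ap\'ery \cite{Apery} showed that
$\zeta(3)$ and $\zeta(2)$ are irrational are built on the integers
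\[
A_n=\sum_{k=0}^n\binom nk^2\binom{n+k}k^2,\qquad
B_n=\sum_{k=0}^n\binom nk^2\binom{n+k}k .
\]
Cohen and Rhin found analogous numbers $U_n$ for $\zeta(4)$; see
\cite{Cohen}. The three sequences are determined by $A_0=B_0=U_0=1$,
$A_1=5$, $B_1=3$, $U_1=12$ and, for $n\ge2$,
\begin{align}
n^3A_n&=(2n-1)(17n^2-17n+5)A_{n-1}-(n-1)^3A_{n-2},\label{recA}\\
n^2B_n&=(11n^2-11n+3)B_{n-1}+(n-1)^2B_{n-2},\label{recB}\\
n^5U_n&=3(2n-1)(3n^2-3n+1)(15n^2-15n+4)U_{n-1}\label{recU}\\
&\qquad+3(n-1)^3(3n-2)(3n-4)U_{n-2}.\nonumber
\end{align}

For a positive sequence $\{S_n\}_{n=0}^\infty$, write
\[
r_n=\frac{S_n}{S_{n-1}},\qquad D_n=S_{n-1}S_{n+1}-S_n^2\qquad(n\ge1).
\]
The sequence is \emph{strictly 2-log-convex} if $D_n>0$ and
$D_{n+1}^2<D_nD_{n+2}$ for every $n\ge1$. Do\v{s}li\'c \cite{Doslic}
obtained the log-convexity of $A_n$, and Chen and Xia
\cite[Theorems 5.1--5.3]{CX} proved that $A_n$, $B_n$ and $U_n$ are
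strictly 2-log-convex. The purpose of this paper is to give a short proof
of their result.

Chen and Xia reduce the problem to the sign of a cubic polynomial in
$r_n$. To decide this sign they need upper bounds for $r_n$ with terms up
to $n^{-3}$ or $n^{-4}$ and coefficients involving $\sqrt2$, $\sqrt5$ and
$\sqrt3$. These bounds are given for $n\ge2$, $n\ge20$ and $n\ge100$,
respectively, and smaller $n$ must be checked separately. Hou and Zhang
\cite{HZ} showed how a computer can produce such bounds from asymptotic
expansions. For $A_n$ there is another route, which yields more. Edgar
\cite{Edgar} used Heun functions and computer algebra to show that $A_n$ is
a Stieltjes moment sequence, and such sequences are infinitely log-convex
by a theorem of Wang and Zhu \cite{WZ}.

Our proof for $A_n$, $B_n$ and $U_n$ uses no asymptotic information, not
even the limit of $r_n$. It needs the terms $S_0,\dots,S_4$ and rough
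constant bounds for the coefficients of the recurrence and their first two
derivatives. Two ideas come from the work of Do\v{s}li\'c and Veljan
\cite{DV} on ordinary log-convexity: interlacing a sequence of quotients
with a second sequence, and differentiating a continuous version of the
recurrence for $r_n$. What we add is a convexity condition in the variable
$1/n$ that implies 2-log-convexity and holds with a wide margin.

Section~2 gives this condition. In Section~3 we show that the recurrences
\eqref{recA}--\eqref{recU} preserve a continuous form of it. In Section~4
we deduce the theorem of Chen and Xia, and then treat the five other
sequences mentioned in \cite{CX}.

\section{A criterion}

For $n\ge1$, let
\[
x_n=n(n+1)(r_{n+1}-r_n),\qquad
y_n=n(n+1)\left(\frac1{r_n}-\frac1{r_{n+1}}\right).
\]
Since $\frac1n-\frac1{n+1}=\frac1{n(n+1)}$, the numbers $-x_n$ are the
slopes of the polygon with vertices $(1/n,r_n)$, and the numbers $y_n$ are
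the slopes of the polygon with vertices $(1/n,1/r_n)$. The following
criterion asks that both polygons be convex.

\begin{thm}\label{criterion}
A positive sequence $\{S_n\}_{n=0}^\infty$ is strictly 2-log-convex if, for
all $n\ge1$,
\begin{equation}\label{cond}
0<x_n\le x_{n+1}\qquad\text{and}\qquad y_{n+1}\le y_n .
\end{equation}
\end{thm}

\begin{proof}
By definition, $n(n+1)D_n=S_{n-1}S_n\,x_n=S_nS_{n+1}\,y_n$. Hence $D_n$ and
$y_n$ are positive, and
\begin{equation}\label{quot}
\frac{D_{n+1}}{D_n}
=\frac n{n+2}\,r_nr_{n+1}\,\frac{x_{n+1}}{x_n}
=\frac n{n+2}\,r_{n+1}r_{n+2}\,\frac{y_{n+1}}{y_n}.
\end{equation}
Using the second expression at $n$ and the first at $n+1$, we get
\[
\frac{D_{n+1}}{D_n}\le\frac n{n+2}\,r_{n+1}r_{n+2}
<\frac{n+1}{n+3}\,r_{n+1}r_{n+2}\le\frac{D_{n+2}}{D_{n+1}}.\qedhere
\]
\end{proof}

\section{Bounds preserved by the recurrences}

Each of \eqref{recA}--\eqref{recU} can be written as
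\begin{equation}\label{rec}
r_n=b(1/n)+\frac{c(1/n)}{r_{n-1}},
\end{equation}
where $c(t)=(1-t)^2g(t)$ and, with $q_a(t)=1-t+at^2$, the polynomials $b$
and $g$ are as follows.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|l|l}
 &b(t)&g(t)\\ \hline
A_n&17(2-t)\,q_{5/17}(t)&-(1-t)\\
B_n&11\,q_{3/11}(t)&1\\
U_n&135(2-t)\,q_{1/3}(t)\,q_{4/15}(t)&3(1-t)(3-2t)(3-4t)
\end{array}
\]
In the variable $t=1/n$, the shift from $n$ to $n-1$ is the map
$\tau(t)=t/(1-t)$. Call a smooth function $u$ \emph{admissible} on an
interval if
\[
0<u\le\tfrac16,\qquad 0<u'\le\tfrac13,\qquad 0\le u''\le1
\]
throughout that interval. Such functions will be used to interpolate
$1/r_n$.

\begin{lem}\label{step}
Let $(b,g)$ be one of the three pairs above, let $I\subseteq[0,\frac13]$ be
an interval, and let $u$ be admissible on $\tau(I)$. Then
\[
f(t)=b(t)+c(t)\,u(\tau(t))
\]
is positive, strictly decreasing and convex on $I$, and $1/f$ is admissible
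on $I$.
\end{lem}

\begin{proof}
We first note that $b$ is log-concave on $[0,\frac13]$, that is,
\begin{equation}\label{lc}
bb''\le (b')^2 .
\end{equation}
Indeed, $b$ is a product of positive log-concave factors, because for
$0\le a,t\le\frac13$,
\[
(q_a')^2-q_aq_a''=1-2a(1+t)+2a^2t^2\ge\tfrac19 .
\]

Next we show that $e=f-b$ is small. We have $e=gv$, where
$v=(1-t)^2u(\tau)$. Since $\tau'=(1-t)^{-2}$,
\[
v'=u'(\tau)-2(1-t)u(\tau),\qquad
v''=\left(\frac{u''(\tau)}{(1-t)^2}+2u(\tau)\right)-\frac{2u'(\tau)}{1-t}.
\]
Thus $v'$ is a difference of two numbers in $[0,\frac13]$, and, as
$1-t\ge\frac23$, $v''$ is a difference of two numbers in $[0,3]$. So
$|v|\le\frac16$, $|v'|\le\frac13$ and $|v''|\le3$, which gives
\begin{equation}\label{e}
|e|\le\frac{|g|}6,\qquad
|e'|\le\frac{|g'|}6+\frac{|g|}3,\qquad
|e''|\le\frac{|g''|}6+\frac{2|g'|}3+3|g| .
\end{equation}
Every nonconstant factor $p$ listed for $b$ and $g$ satisfies
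$(-1)^jp^{(j)}\ge0$ on $[0,\frac13]$ for all $j\ge0$, and products inherit
this property by the Leibniz rule. Therefore $b$, $-b'$, $b''$, $|g|$,
$|g'|$ and $|g''|$ are nonincreasing on $[0,\frac13]$. Evaluating them at
the endpoints and applying \eqref{e}, we obtain the following bounds.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|ccc|c|c}
 &b\ge&-b'\in&b''\ge&|g|,|g'|,|g''|\le&|e|,|e'|,|e''|\le\\ \hline
A_n&19&[34,51]&44&1,\ 1,\ 0&\frac16,\ \frac12,\ 4\\
B_n&\frac{23}3&[9,11]&6&1,\ 0,\ 0&\frac16,\ \frac13,\ 3\\
U_n&110&[318,675]&779&27,\ 81,\ 156&5,\ 23,\ 161
\end{array}
\]
In every row, $|e|\le b/20$, $|e'|\le|b'|/10$ and $|e''|\le b''/2$. Hence
$f>0$, $f'<0$ and $f''>0$, and \eqref{lc} yields
\begin{equation}\label{key}
0<ff''\le\tfrac{21}{20}\cdot\tfrac32\,(b')^2
<2\left(\tfrac9{10}\right)^2(b')^2\le2(f')^2 .
\end{equation}

The three rows also give $f\ge18,\,7,\,100$ and $|f'|\le52,\,12,\,700$,
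respectively. So $f\ge7$ and $2(f')^2\le f^3$ in each case. Together with
\eqref{key}, this shows that
\[
0<\frac1f<\frac16,\quad
0<\Bigl(\frac1f\Bigr)'=\frac{|f'|}{f^2}\le\frac1{\sqrt{2f}}<\frac13,\quad
0<\Bigl(\frac1f\Bigr)''=\frac{2(f')^2-ff''}{f^3}\le1 .
\]
Thus $1/f$ is admissible.
\end{proof}

\section{The 2-log-convexity}

\begin{thm}[Chen and Xia]\label{main}
The sequences $\{A_n\}_{n=0}^\infty$, $\{B_n\}_{n=0}^\infty$ and
$\{U_n\}_{n=0}^\infty$ are strictly 2-log-convex.
\end{thm}

\begin{proof}
The sequences are positive, the first two by their defining sums and the
third by \eqref{recU}. By Theorem~\ref{criterion}, it is enough to prove
\eqref{cond}. The cases $n=1,2$ can be read from the following table, in
which $x_n$ and $y_n$ are rounded.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|l|l|l}
 &S_1,\ S_2,\ S_3,\ S_4&x_1,\ x_2,\ x_3&y_1,\ y_2,\ y_3\\ \hline
A_n&5,\ 73,\ 1445,\ 33001&19,\ 31,\ 37&0.263,\ 0.108,\ 0.081\\
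B_n&3,\ 19,\ 147,\ 1251&6.7,\ 8.4,\ 9.3&0.351,\ 0.172,\ 0.141\\
U_n&12,\ 804,\ 88680,\ 12386340&110,\ 260,\ 353&0.137,\ 0.035,\ 0.023
\end{array}
\]
Let $I_n=[\frac1{n+2},\frac1n]$. For each $n\ge2$ we construct an
admissible function $u_n$ on $I_n$ such that
\begin{equation}\label{interp}
u_n(1/k)=1/r_k\qquad\text{for }k=n,\ n+1,\ n+2 .
\end{equation}

Let $u_2$ be the quadratic polynomial determined by \eqref{interp}. Its
derivative equals $y_3$ at $\frac7{24}$ and $y_2$ at $\frac{10}{24}$, the
midpoints of $[\frac14,\frac13]$ and $[\frac13,\frac12]$. With
$\delta=y_2-y_3$, it follows that
\[
u_2''=8\delta,\qquad
y_3-\tfrac13\delta\le u_2'\le y_2+\tfrac23\delta\quad\text{on }I_2 .
\]
The table gives $0<\delta<0.04$, $y_3>0.02$ and $y_2<0.18$. So $0<u_2''<1$
and $0<u_2'<\frac13$, and then $0<1/r_4\le u_2\le1/r_2<\frac16$. Thus $u_2$
is admissible.

Now let $n\ge3$, and suppose that $u_{n-1}$ has been constructed. Since
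$\tau(I_n)=I_{n-1}$, Lemma~\ref{step} applies with $I=I_n$ and $u=u_{n-1}$.
By \eqref{rec}, the resulting function $f$ satisfies $f(1/k)=r_k$ for
$k=n,n+1,n+2$, so we may take $u_n=1/f$. Moreover, $f$ is strictly
decreasing and convex, whence $0<x_n\le x_{n+1}$, and $1/f$ is convex,
whence $y_{n+1}\le y_n$. This proves \eqref{cond} for every $n\ge3$.
\end{proof}

Chen and Xia also state, without details, that five further sequences are
strictly 2-log-convex once finitely many terms are dropped. Stronger
results are now known \cite{HZ,WZ}. For completeness we derive their
statement from \eqref{quot}, by an asymptotic argument in the manner of Hou
and Zhang \cite{HZ}.

\begin{thm}
If $S_n$ denotes the Motzkin numbers, the Fine numbers, the Franel numbers
of order $3$ or $4$, or the large Schr\"oder numbers, then
$\{S_n\}_{n=N}^\infty$ is strictly 2-log-convex for some $N$.
\end{thm}

\begin{proof}
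These numbers are positive for $n\ge2$, and their standard recurrences take
the form \eqref{rec} with the following coefficients. Here $\lambda>|\mu|$
are the roots of $z^2=b(0)z+c(0)$.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{l|l|l|l}
 &b(t)&c(t)&\lambda,\ \mu\\ \hline
\text{Motzkin}&(2+t)/(1+2t)&3(1-t)/(1+2t)&3,\ -1\\
\text{Fine}&(7-5t)/(2+2t)&(2-t)/(1+t)&4,\ -\frac12\\
\text{Franel 3}&7-7t+2t^2&8(1-t)^2&8,\ -1\\
\text{Franel 4}&2(2-t)(3-3t+t^2)&4(1-t)(4-3t)(4-5t)&16,\ -4\\
\text{Schr\"oder}&3(2-t)/(1+t)&(2t-1)/(1+t)&3\pm2\sqrt2
\end{array}
\]
In each row $\lambda b'(0)+c'(0)<0$. Also $\liminf r_n>|\mu|$, because
$r_n\ge b(1/n)$ for $n\ge4$ in the first four rows, and the Schr\"oder
numbers increase.

Choose a polynomial $p(t)=\lambda+p_1t+\dots+p_4t^4$ such that
\[
p(t)-b(t)-\frac{c(t)}{p(\tau(t))}=O(t^5).
\]
This is possible because $p_j$ first occurs in the coefficient of $t^j$,
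where it is multiplied by $1+c(0)/\lambda^2=1-\mu/\lambda>0$. In particular,
$(\lambda-\mu)p_1=\lambda b'(0)+c'(0)$, so $p_1<0$. By \eqref{rec}, the
error $\varepsilon_n=r_n-p(1/n)$ satisfies
\[
\varepsilon_n=-\frac{c(1/n)}{r_{n-1}\,p(1/(n-1))}\,\varepsilon_{n-1}
+O(n^{-5}).
\]
The absolute value of the fraction has upper limit $|\mu|/\liminf r_n<1$.
Hence $n^5|\varepsilon_n|\le\theta(n-1)^5|\varepsilon_{n-1}|+O(1)$ for some
$\theta<1$ and all large $n$, and so $\varepsilon_n=O(n^{-5})$.

It follows that $x_n=-p_1+\alpha/n+\beta/n^2+O(n^{-3})$ for some constants
$\alpha$ and $\beta$. Thus $x_{n-1}x_{n+1}/x_n^2=1+O(n^{-3})$, and for
large $n$ we have $x_n>0$, $D_n>0$ and $r_{n+1}>r_{n-1}$. Now \eqref{quot}
gives
\[
\frac{D_{n-1}D_{n+1}}{D_n^2}
=\frac{r_{n+1}}{r_{n-1}}\cdot\frac{n(n+1)}{(n-1)(n+2)}\cdot
\frac{x_{n-1}x_{n+1}}{x_n^2}
\ge1+\frac2{n^2}+O(n^{-3}),
\]
which exceeds $1$ when $n$ is large.
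\end{proof}

Finally, Chen and Xia \cite[Conjecture 5.4]{CX} conjectured that $A_n$,
$B_n$ and $U_n$ stay log-convex under every iterate of the map
$\{S_n\}\mapsto\{D_n\}$. For $A_n$ this follows from \cite{Edgar,WZ}. Our
argument controls only two derivatives of the interpolating functions, and
it does not decide the conjecture for $B_n$ or $U_n$.

\end{document}
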